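\documentclass[leqno]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\En}{\mathcal E}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\BCD}{\mathrm{BCD}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{A Bounded $\RCD(K,\infty)$ Space\\ That Is Not Geodesic}
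\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a bounded $\RCD(1,\infty)$ space, a limit of closed Riemannian manifolds with Ricci curvature at least $1$, in which the geodesics issuing from any given point reach only a meagre set of measure zero.
The proof rests on a way of lengthening a Riemannian metric, without losing its lower curvature bound, away from the equator of an added ellipsoid of large dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $(X,d)$ be a complete separable metric space and $\mm$ a Borel probability measure on it with full support.
The space satisfies the condition $\CD(K,\infty)$ of Lott--Villani and Sturm~\cite{LV,St1} if any two probability measures $\mu_0,\mu_1$ with finite entropy and finite second moment are joined by a geodesic $(\mu_t)$ for the Wasserstein distance $W_2$ such that
$$
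 \Ent\mu_t\le(1-t)\Ent\mu_0+t\Ent\mu_1-\frac K2\,t(1-t)\,W_2(\mu_0,\mu_1)^2 .
$$
Here $\Ent(f\mm)=\int f\log f\,d\mm$, and a measure without a density has infinite entropy.
If, in addition, the Cheeger energy is a quadratic form, then $X$ is called an $\RCD(K,\infty)$ space~\cite{AGS,AGMR}.

By a geodesic we always mean a shortest curve, and a space is geodesic if any two of its points are joined by one.
The definition above provides geodesics between measures of finite entropy.
We ask whether it also provides geodesics between points.

Sturm proved that every $\CD(K,\infty)$ space is a length space~\cite[Remark~4.6]{St1}.
Under an upper bound on the dimension it is also locally compact~\cite{St2}, and hence geodesic by the Hopf--Rinow theorem.
For $\RCD$ spaces with such a bound, Gigli, Rajala and Sturm showed that every point is joined to almost every other point by exactly one geodesic~\cite{GRS}.

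Without a bound on the dimension, local compactness may fail.
Rajala and Sturm proved that two absolutely continuous measures with finite second moment on an $\RCD(K,\infty)$ space are still joined by a unique optimal plan of geodesics, and that this plan is induced by a map~\cite{RS}.
Thus the pairs of points joined by a geodesic are dense in $X\times X$.
To our knowledge, it has remained open whether every pair is joined by one.

A form of this question was posed by Han, Liu and Zhu.
Their condition $\BCD(K,\infty)$ requires finitely many measures to have a Wasserstein barycenter at which the entropy satisfies Jensen's inequality.
They verified this, for measures of finite entropy, in every $\RCD(K,\infty)$ space~\cite[Introduction]{HLZ1}, and asked whether there is a non-geodesic $\BCD$ space~\cite[Problem~3]{HLZ2}.

In two neighboring theories, geodesics may be missing, but only for exceptional pairs.
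Grossman found a complete Hilbert manifold with two points that no shortest curve joins~\cite{Gro}.
On the other hand, Ekeland proved that each point of a complete connected Hilbert manifold is joined by shortest curves to a dense $G_\delta$ set of points~\cite{Eke}.
Plaut proved the same for complete length spaces of any dimension whose curvature is bounded below in the sense of Alexandrov~\cite{Pla,AKP}.

In this paper we construct a bounded $\RCD(1,\infty)$ space $(X,d,\mm)$ that is not geodesic, and in which the conclusion of Ekeland and Plaut fails at every point (Theorem~\ref{thm:main}).
For each $x\in X$ there is a dense $G_\delta$ set $\Omega_x$ such that
$$
 \mm(\Omega_x)=1,\qquad d(x,z)+d(z,y)>d(x,y)\quad\text{for all }y\in\Omega_x,\ z\in X\setminus\{x,y\}.
$$
The space is a limit of closed Riemannian manifolds with $\Ric\ge1$ and bounded diameter, and rescaling it gives an example for every $K\in\R$.
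It answers the question of Han, Liu and Zhu affirmatively, with $\BCD$ understood as a condition on measures of finite entropy.
If barycenters are required of Dirac masses as well, then Corollary~\ref{cor:wasserstein} shows instead that $\RCD(K,\infty)$ does not imply $\BCD(K,\infty)$.

The space $X$ lies in an infinite product of ellipsoids whose measures concentrate near their equators.
If $z$ lay between $x$ and a typical point $y$, then infinitely many blocks of coordinates of $z$ would be off the equators (Lemma~\ref{lem:forced}).
We lengthen the product metric so that the coordinates of such a block can return to the equators only one after another, and this keeps $z$ at a positive distance from $X$ (Lemma~\ref{lem:far}).
Lemma~\ref{lem:extension} shows that the lengthening preserves the curvature bound.

The use of a spherical fiber of large dimension to control the Ricci tensor by the first derivative of a family of metrics appears in Perelman's work~\cite[\S6]{Per}.
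The passage from weighted to unweighted manifolds is Lott's~\cite{Lot}.
The ambient product is an inverse limit of the kind studied by Suzuki and Yokota~\cite{SY}, although we do not need their stability theorem.

This article was written by an AI system.

\section{Preliminaries}\label{sec:prelim}
We fix terminology and state the known results on which the construction depends.
Metric measure spaces are complete and separable, and their measures are Borel probability measures with full support.

\begin{define}\label{def:tpoint}
Let $0<t<1$.
A point $z$ of a metric space is a $t$-point between $x$ and $y$ if $d(x,z)=t\,d(x,y)$ and $d(z,y)=(1-t)\,d(x,y)$.
For arbitrary points $x,y,z$, the defect is
$$
 \df_t(x,z,y)=\frac{d(x,z)^2}{t}+\frac{d(z,y)^2}{1-t}-d(x,y)^2 .
$$
\end{define}
The triangle inequality and the identity
$$
 \frac{\alpha^2}{t}+\frac{\beta^2}{1-t}=(\alpha+\beta)^2+\frac{((1-t)\alpha-t\beta)^2}{t(1-t)}
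$$
show that the defect is nonnegative and vanishes exactly when $z$ is a $t$-point.
If $z\notin\{x,y\}$ and $d(x,z)+d(z,y)=d(x,y)$, then $x,y,z$ are distinct and $z$ is a $t$-point for some $t$.

\begin{define}\label{def:D}
Sturm's distance $\DD$ between two bounded metric measure spaces is the infimum of the $W_2$-distances between the images of their measures under isometric embeddings into a common complete separable metric space.
\end{define}

\begin{define}\label{def:weighted}
A weighted manifold $(M,g,\mm)$ is a closed connected Riemannian manifold with a probability measure $\mm=e^{-V}\vol_g$, where $V$ is smooth.
Its Bakry--\'Emery tensor is
$$
 \Ric(g,\mm)=\Ric_g+\Hess_gV .
$$
\end{define}
A weighted manifold with $\Ric(g,\mm)\ge Kg$ is an $\RCD(K,\infty)$ space~\cite{St1,AGS}.
A $\DD$-limit of $\RCD(K,\infty)$ spaces is again an $\RCD(K,\infty)$ space, with no assumption of local compactness; see~\cite[\S6]{AGS} or~\cite[Theorem~7.2]{GMS}.

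We also need the curvature of a warped product.
Let $V$ and $r>0$ be smooth functions on a Riemannian manifold $(P,g)$, and let $\hat g=g+r^2g_{S^p}$ on $P\times S^p$, where $g_{S^p}$ is the unit round metric and $p\ge2$.
The tensor $\Ric_{\hat g}+\Hess_{\hat g}V$ has no mixed components.
On vectors tangent to $P$ it equals
\begin{equation}\label{eq:horizontal}
 \Ric_g+\Hess_gV-\frac pr\Hess_gr,
\end{equation}
and on $\hat g$-unit vectors tangent to $S^p$ it takes the value
\begin{equation}\label{eq:vertical}
 (p-1)\,\frac{1-|\nabla r|^2}{r^2}-\frac{\Delta r-\langle\nabla V,\nabla r\rangle}{r}.
\end{equation}
This follows from~\cite[Proposition~9.106]{Bes}, since $\Hess_{\hat g}V=\Hess_gV+r\langle\nabla V,\nabla r\rangle g_{S^p}$.

\section{Ellipsoids of Large Dimension}\label{sec:ellipsoids}
We prove two lemmas about the factors from which the counterexample is assembled.
For $N\ge2$, let $E^N$ be the unit sphere $\{(w,h)\in\R^N\times\R:|w|^2+h^2=1\}$ with the Riemannian metric
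$$
 e_N=|dw|^2+\tfrac19\,dh^2 .
$$
Thus $E^N$ is isometric to the ellipsoid with semiaxes $1,\dots,1,1/3$.
We write $d_E$ for its distance, $\nu_N$ for its normalized volume, and $\langle x,y\rangle$ for the Euclidean inner product of the unit vectors $x,y\in E^N$.
The equator $\{h=0\}$ is a unit round sphere.
It is totally geodesic, being the fixed set of the isometry $h\mapsto-h$.
We mark the point $o=(1,0,\dots,0)$ on it.

Put $h=\cos\varphi$.
Away from the poles $h=\pm1$,
$$
 e_N=L^2d\varphi^2+\sin^2\!\varphi\;g_{S^{N-1}},\qquad
 L=\bigl(\cos^2\varphi+\tfrac19\sin^2\varphi\bigr)^{1/2}\in\bigl[\tfrac13,1\bigr].
$$
Hence $\diam E^N\le\pi$, and $\nu_N$ is at most three times the uniform probability measure on the sphere.
For the uniform measure, the square of the inner product with a fixed unit vector has mean $1/(N+1)$.
So Chebyshev's inequality gives, for every $x\in E^N$ and $a>0$,
\begin{equation}\label{eq:concentration}
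 \nu_N\bigl\{y:|h(y)|\ge a\text{ or }|\langle x,y\rangle|\ge a\bigr\}\le\frac{6}{a^2N}.
\end{equation}

For $\rho>0$, the metric $\rho^2e_N$ has warping function $r=\rho\sin\varphi$.
Denoting the unit speed derivative $(\rho L)^{-1}\partial_\varphi$ by a dot, we have
\begin{equation}\label{eq:r}
 \dot r=\frac{\cos\varphi}{L},\qquad
 -\frac{\ddot r}{r}=\frac1{9\rho^2L^4},\qquad
 \frac{1-\dot r^2}{r^2}=\frac1{9\rho^2L^2}.
\end{equation}
In particular, $\Ric_{e_N}\ge\frac{N-1}9\,e_N$, and at the equator of $E^N$ every plane containing $\partial_\varphi$ has sectional curvature $9$.

\begin{lemma}\label{lem:equator}
For every $\lambda\in(0,1/2)$ there is $a=a(\lambda)\in(0,1)$ with the following property.
If $N\ge3$, $t\in[\lambda,1-\lambda]$, and $x,y,z\in E^N$ satisfy
$$
 |h(y)|<a,\qquad|\langle x,y\rangle|<a,\qquad\df_t(x,z,y)<a,
$$
then $|h(z)|>5a$.
\end{lemma}
\begin{proof}
An orthogonal transformation of $\R^N$ moves any two points of $E^N$ into the half $\{w_2\ge0\}$ of $E^2\subset E^N$.
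The retraction $(w,h)\mapsto(w_1,(w_2^2+\dots+w_N^2)^{1/2},h)$ onto this half does not increase lengths.
So $d_E(x,y)$ is a function of $h(x)$, $h(y)$ and $\langle x,y\rangle$ that does not depend on $N$.
Since any three points can be moved into $E^3$, it suffices to consider $N=3$.

Suppose that the assertion fails for arbitrarily small $a$.
By compactness, there are $x,y,z\in E^3$ and $t\in[\lambda,1-\lambda]$ with
$$
 h(y)=h(z)=0,\qquad\langle x,y\rangle=0,\qquad\df_t(x,z,y)=0.
$$
Then $x\ne y$, and $z$ is an interior point of a geodesic $\gamma$ from $x$ to $y$.
Reflecting the part of $\gamma$ between $z$ and $y$ in the equator gives a geodesic from $x$ to $y$ with the same initial arc.
It must coincide with $\gamma$.
So this part of $\gamma$ lies in the equator, and hence so does all of $\gamma$.
Since $\langle x,y\rangle=0$, its length $\ell$ is at least $\pi/2$.

The unit normal to the equator is parallel along $\gamma$.
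Multiplying it by $\sin(\pi\tau/\ell)$, where $\tau$ is arc length, gives a variation field of index $\frac\ell2(\pi^2/\ell^2-9)<0$.
This is impossible for a shortest curve.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $(M,g,\mm)$ be a weighted manifold with $\Ric(g,\mm)>g$, let $q$ be a Riemannian metric on $M$, and let $\rho,a>0$.
Let $u:M\to[0,\infty)$ be a smooth function whose first and second derivatives vanish at all its zeros.
Let $\psi:\R\to[0,\infty)$ be a smooth function with $\psi(h)=0$ for $|h|\le a$ and $h\psi'(h)>0$ for $|h|>a$.
Then, for all sufficiently large $N$, the metric and measure
$$
 g'=g+\psi(h)\,u\,q+\rho^2e_N,\qquad\mm'=\mm\otimes\nu_N
$$
on $M\times E^N$ satisfy $\Ric(g',\mm')>g'$.
\end{lemma}
\begin{proof}
Equip the closed manifold $P=M\times(\R/2\pi\Z)$ with the metric
$$
 g_P=g+\psi(\cos\varphi)\,u\,q+\rho^2L^2d\varphi^2
$$
and with the probability measure $\mm_P=e^{-V}\vol_{g_P}$ proportional to $\mm\otimes L\,d\varphi$.
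Put $T=\Ric(g_P,\mm_P)$.
None of these objects depends on $N$.
Away from the poles of $E^N$, we have $g'=g_P+r^2g_{S^{N-1}}$ with $r=\rho\sin\varphi$ and $0<\varphi<\pi$, and $\mm'$ is proportional to $e^{-V}\vol_{g'}$.
So~\eqref{eq:horizontal} and~\eqref{eq:vertical} apply with $p=N-1$.

The expression $\Delta r-\langle\nabla V,\nabla r\rangle$ is the divergence of $\nabla r$ with respect to the product measure $\mm_P$, so it equals $\ddot r$.
By~\eqref{eq:vertical} and~\eqref{eq:r}, the value of $\Ric(g',\mm')$ on unit vectors tangent to $S^{N-1}$ is at least $(N-1)/(9\rho^2)$.
This exceeds $2$ for large $N$.

The Hessian of $r$ is half the Lie derivative of $g_P$ along $\nabla r$, that is,
$$
 \Hess_{g_P}r=\ddot r\,\rho^2L^2d\varphi^2-\frac{\dot r\sin\varphi}{2\rho L}\,\psi'(h)\,u\,q,\qquad h=\cos\varphi .
$$
By~\eqref{eq:horizontal} and~\eqref{eq:r}, on vectors tangent to $P$ we therefore have
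$$
 \Ric(g',\mm')=T+(N-1)S,\qquad
 S=\frac{d\varphi^2}{9L^2}+\frac{h\psi'(h)}{2\rho^2L^2}\,u\,q .
$$
The tensor $S$ is smooth and nonnegative on all of $P$.

Let $v$ be a $g_P$-unit vector at $(x,\varphi)\in P$ with $S(v,v)=0$.
Then $v$ is tangent to $M$, and either $|\cos\varphi|\le a$ or $u(x)=0$.
In both cases the function $\psi(\cos\varphi)u$ vanishes at $(x,\varphi)$ together with its first and second derivatives.
So $g_P$ agrees there to second order with the product metric $g+\rho^2L^2d\varphi^2$.
Since $\mm_P$ is a product measure, it follows that
$$
 T(v,v)=\Ric(g,\mm)(v,v)>1 .
$$
Consequently the decreasing compact sets $\{v:g_P(v,v)=1,\ T(v,v)+(N-1)S(v,v)\le1\}$ have empty intersection, and they are empty for large $N$.

For each sufficiently large $N$, compactness of $P$ now gives $\kappa>1$ such that $\Ric(g',\mm')\ge\kappa g'$ away from the poles.
By continuity the same inequality holds at the poles.
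\end{proof}

\section{A Non-Geodesic Limit Space}\label{sec:counterexample}
We construct weighted manifolds
$$
 M_n=E^{N_0}\times\dots\times E^{N_n},\qquad\mm_n=\nu_{N_0}\otimes\dots\otimes\nu_{N_n},
$$
with Riemannian metrics $g_n$ and distances $d_n$, and then pass to the limit.

Put $b_0=1$ and $b_{j+1}=4b_j^3$.
Divide the nonnegative integers into consecutive intervals $I_0=\{0\},I_1,I_2,\dots$, called blocks, where $I_j$ has $b_j$ elements.
Put $n_j=\max I_j$, and $\rho_k=1/b_j$ for $k\in I_j$.
Then, for every $j\ge0$,
\begin{equation}\label{eq:radii}
 \sum_{k\in I_j}\rho_k=1,\qquad\sum_{k>n_j}\rho_k^2=\sum_{i>j}\frac1{b_i}\le\frac1{b_j^3}.
\end{equation}
Write $\bar g_n=\sum_{k=0}^n\rho_k^2e_{N_k}$ for the product metric on $M_n$, and $h_k$ for the function $h$ on the factor with index $k$.

As soon as $M_l$ has been constructed, we fix a dense sequence in it.
A label is a triple $(l,c,s)$, where $l\ge0$, the point $c$ is a term of the dense sequence in $M_l$, and $1/s$ is an integer not less than $l+4$.
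We assign to each block $I_j$ with $j\ge1$ a label $(l_j,c_j,s_j)$ with $l_j<j$, in such a way that every label is assigned to infinitely many blocks.
Labels are coded by triples of integers, so this assignment can be fixed in advance.
Since $l_j\le n_{j-1}$, the manifold $(M_{l_j},g_{l_j})$ is already known when the construction reaches $I_j$.

For $j\ge1$, let $a_j=a(s_j/23)$ be the number given by Lemma~\ref{lem:equator}; it depends only on the label.
Choose a smooth function $\xi_j:M_{l_j}\to[0,1]$ that equals $1$ where $d_{l_j}(\cdot,c_j)\le2s_j$ and vanishes where $d_{l_j}(\cdot,c_j)\ge3s_j$.
Let $\chi(\tau)=e^{-1/\tau}$ for $\tau>0$ and $\chi(\tau)=0$ for $\tau\le0$.
If $k$ is the last element of a block, put $\sigma_k=0$.
If $k,k+1\in I_j$, put
\begin{equation}\label{eq:sigma}
 \sigma_k=\xi_j^2\;\chi\bigl(25-h_k^2/a_j^2\bigr)\;\chi\bigl(h_{k+1}^2/a_j^2-1\bigr).
\end{equation}
Thus $0\le\sigma_k\le1$, and $\sigma_k$ vanishes wherever $\xi_j=0$, or $|h_k|\ge5a_j$, or $|h_{k+1}|\le a_j$.
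Define
\begin{equation}\label{eq:metric}
 g_n=\bar g_n+\sum_{k=0}^{n-1}\sigma_k\bigl(dh_k^2+\rho_k^2\,\bar g_k\bigr).
\end{equation}
Near $c_j$, the term $\sigma_k\,dh_k^2$ will make it expensive for coordinate $k$ to approach the equator before coordinate $k+1$ has done so.
The small term $\rho_k^2\bar g_k$ serves only to make Lemma~\ref{lem:extension} applicable.

It remains to choose the dimensions.
Take $N_0=11$, so that $\Ric(g_0,\mm_0)>g_0$.
The passage from $g_n$ to $g_{n+1}$ has the form considered in Lemma~\ref{lem:extension}, with $q=dh_n^2+\rho_n^2\bar g_n$ and $\rho=\rho_{n+1}$.
If $n$ ends a block, then $u=0$.
Otherwise $u$ is the product of the first two factors in~\eqref{eq:sigma} for $k=n$, and $\psi$ is the third factor.
Each of the first two factors vanishes at its zeros together with its first and second derivatives, and hence so does $u$.
We can therefore choose the dimensions inductively so that
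\begin{equation}\label{eq:dimensions}
 \Ric(g_k,\mm_k)>g_k,\qquad N_k\ge6\cdot2^k/a_j^2\qquad(k\in I_j,\ j\ge1).
\end{equation}

Let $\Pi=\prod_{k\ge0}E^{N_k}$.
We denote a point of $\Pi$ and its projections to the manifolds $M_n$ by the same letter.
By~\eqref{eq:metric}, the projections $M_{n+1}\to M_n$ do not increase distances, so $d_0\le d_1\le\dots$ on $\Pi\times\Pi$.
Put
$$
 d=\sup_nd_n,\qquad X_j=\{z\in\Pi:z_k=o\text{ for all }k>n_j\},
$$
and let $X$ be the closure of $\bigcup_jX_j$ with respect to $d$.

\begin{lemma}\label{lem:limit}
The product of the measures $\nu_{N_k}$ induces a measure $\mm$ on $X$ for which $(X,d,\mm)$ is an $\RCD(1,\infty)$ space of diameter less than $23$.
This space is a $\DD$-limit of closed Riemannian manifolds with $\Ric\ge1$ and diameter less than $23$, equipped with their normalized volumes.
\end{lemma}
\begin{proof}
We first bound the diameter of $M_n$.
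The set $\{\xi_j\ne0\}$ has diameter at most $6s_j<2\le d_E(o,-o)$.
So each $\xi_j$ vanishes identically on $\{z_0=o\}$ or on $\{z_0=-o\}$.
Join $x,y\in M_n$ in five steps.
Move coordinate $0$ from $x_0$ to $o$.
Then move, from $x_k$ to $y_k$, all coordinates in the blocks $I_j$, $j\ge1$, for which $\xi_j$ vanishes on $\{z_0=o\}$.
Move coordinate $0$ to $-o$, move the coordinates in the remaining blocks, and finally move coordinate $0$ to $y_0$.

In each step, let the moving coordinates follow geodesics of their factors at constant speed.
By~\eqref{eq:radii}, the step has $\bar g_n$-length at most $\pi$.
All the terms $\sigma_k\,dh_k^2$ vanish on its velocity, so $g_n\le2\bar g_n$ on the velocity.
Hence $\diam M_n\le5\sqrt2\,\pi<23$, and the same bound holds for $(\Pi,d)$.

A $d$-Cauchy sequence $(z^i)$ converges coordinatewise to some $z\in\Pi$.
For every $n$ we have $d_n(z^i,z)\le\sup_{i'\ge i}d(z^i,z^{i'})$, so $d(z^i,z)\to0$.
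Thus $\Pi$ and $X$ are complete.
For $n>n_j$, the restriction of $g_n$ to $M_{n_j}\times\{(o,\dots,o)\}$ is $g_{n_j}$.
Hence $(X_j,d)$ is isometric to $(M_{n_j},d_{n_j})$, and $X$ is separable.

For $z\in\Pi$, let $z^{(j)}\in X_j$ be obtained by replacing all coordinates with $k>n_j$ by $o$.
We claim that
\begin{equation}\label{eq:tail}
 d(z,z^{(j)})\le5/b_j\quad\text{if }|h(z_k)|\le a_i\text{ for all }i>j\text{ and }k\in I_i .
\end{equation}
Indeed, join each $z_k$ with $k>n_j$ to $o$ by going along a meridian to the equator and then along the equator.
This curve has $e_{N_k}$-length at most $3\pi/2<5$.
Traverse all these curves simultaneously at constant speed, keeping the other coordinates fixed.
Every $\sigma_k$ with $k\ge n_j$ vanishes along the way.
So in each $M_n$ the resulting curve has length at most $5(\sum_{k>n_j}\rho_k^2)^{1/2}\le5/b_j$.

Let $Z=(Z_k)$ have independent coordinates with laws $\nu_{N_k}$.
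By~\eqref{eq:concentration} and~\eqref{eq:dimensions}, the hypothesis of~\eqref{eq:tail} holds for $Z$ with probability at least $1-2^{-n_j}$.
These events increase with $j$, so $d(Z,Z^{(j)})\to0$ almost surely.
Thus $Z$ is almost surely the limit of the Borel random elements $Z^{(j)}$ of $X$, and its law $\mm$ is a Borel probability measure on $X$.

Let $x\in X_j$ with $j\ge1$.
By independence, with positive probability $Z$ satisfies both $d_{n_j}(Z,x)<1/b_j$ and the hypothesis of~\eqref{eq:tail}, and then $d(Z,x)<6/b_j$.
Since $x$ belongs to every later $X_j$ as well, it lies in the support of $\mm$.
So $\mm$ has full support.
By bounded convergence,
$$
 \DD\bigl((M_{n_j},d_{n_j},\mm_{n_j}),(X,d,\mm)\bigr)^2\le\mathbb E\,d(Z^{(j)},Z)^2\longrightarrow0 .
$$
By~\eqref{eq:dimensions} and the stability theorem quoted in Section~\ref{sec:prelim}, $X$ is an $\RCD(1,\infty)$ space.

Finally we remove the weights, as in~\cite{Lot}.
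Write $\mm_n=e^{-V}\vol_{g_n}$, and consider the metric $g_n+r^2g_{S^p}$ on $M_n\times S^p$ with $r=\varepsilon e^{-V/p}$.
Apply~\eqref{eq:horizontal} and~\eqref{eq:vertical} with zero weight.
On vectors tangent to $M_n$, the Ricci tensor is $\Ric(g_n,\mm_n)-p^{-1}dV^2$, which exceeds $g_n$ for large $p$.
For fixed $p$, its value on unit vectors tangent to $S^p$ tends uniformly to infinity as $\varepsilon\to0$.
The normalized volume projects to $\mm_n$, each slice $M_n\times\{\omega\}$ is an isometric copy of $M_n$, and the fibers have diameter at most $\pi\max r$.
So for small $\varepsilon$ this manifold has $\Ric\ge1$, has diameter less than $23$, and is as $\DD$-close to $(M_n,d_n,\mm_n)$ as we wish.
\end{proof}

\begin{lemma}\label{lem:far}
Let the block $I_j$ have label $(l,c,s)$, and put $a=a_j$.
If $z\in\Pi$ satisfies $d_l(z,c)<s$ and $|h(z_k)|>4a$ for all $k\in I_j$, then
$$
 d(z,X_{j-1})\ge\min\{s,a/3\}.
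$$
\end{lemma}
\begin{proof}
Put $n=n_j$.
If the assertion fails, there is a smooth curve $\gamma$ in $M_n$ of length less than $\min\{s,a/3\}$ from $z$ to the projection of a point of $X_{j-1}$.
Its projection to $M_l$ stays within distance $2s$ of $c$, so $\xi_j=1$ along $\gamma$.
For $k\in I_j$, the function $|h_k|$ starts above $4a$ and ends at $0$.
Let $\alpha_k<\beta_k$ be the first times at which it equals $3a$ and $2a$, respectively.

Suppose that $k,k+1\in I_j$ and $\beta_{k+1}>\alpha_k$.
Then $|h_{k+1}|\ge2a$ up to time $\alpha_k$.
Consider the arc of $\gamma$ that starts at the last time before $\alpha_k$ at which $|h_k|=4a$ and ends at time $\alpha_k$.
On this arc $|h_k|\le4a$, so
$$
 \sigma_k\ge\chi(9)\chi(3)=e^{-4/9}>\tfrac14 .
$$
Since $g_n\ge\sigma_k\,dh_k^2$ and $|h_k|$ changes by $a$, the arc has length at least $a/2$.
This exceeds the length of $\gamma$, a contradiction.

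Hence $\beta_{k+1}\le\alpha_k$ whenever $k,k+1\in I_j$, and the intervals $[\alpha_k,\beta_k]$, $k\in I_j$, have disjoint interiors.
Since $g_n\ge\bar g_n\ge\rho_k^2\,dh_k^2/9$, the restriction of $\gamma$ to $[\alpha_k,\beta_k]$ has length at least $\rho_ka/3$.
By~\eqref{eq:radii}, the length of $\gamma$ is at least $a/3$, again a contradiction.
\end{proof}

Call a block $I_j$, $j\ge1$, regular for the ordered pair $(x,y)\in X\times X$ if
$$
 |h(y_k)|<a_j\quad\text{and}\quad|\langle x_k,y_k\rangle|<a_j\qquad\text{for all }k\in I_j .
$$

\begin{lemma}\label{lem:forced}
Let $z$ be a $t$-point between $x$ and $y$ in $X$.
Let $(l,c,s)$ be a label such that $d_l(z,c)<s$ and the pairwise $d_l$-distances between $x,y,z$ all exceed $5s$.
Then, for every sufficiently large $j$ such that $I_j$ has this label and is regular for $(x,y)$, we have $|h(z_k)|>5a_j$ for all $k\in I_j$.
\end{lemma}
\begin{proof}
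Put $\lambda=s/23$, $a=a(\lambda)$ and $\Lambda=23^2+\pi^2/\lambda$.
Let $I_j$ be a regular block with the given label, so that $a_j=a$, and assume that
\begin{equation}\label{eq:large}
 n_{j-1}>2/s,\qquad2\Lambda/b_j<a .
\end{equation}
Fix $J>j$ and put $n=n_J$.
For a nonnegative symmetric tensor $A$ on $M_n$ and a piecewise smooth curve $\gamma:[0,1]\to M_n$, write $\En_A(\gamma)=\int_0^1A(\gamma',\gamma')\,d\tau$.

Let $\gamma$ follow a constant speed geodesic of $M_n$ from $x$ to $z$ on $[0,t]$, and one from $z$ to $y$ on $[t,1]$.
Since $d_n\le d$ and $z$ is a $t$-point, the speed of $\gamma$ is at most $d(x,y)<23$.
In particular,
\begin{equation}\label{eq:energy}
 \En_{g_n}(\gamma)\le d(x,y)^2 .
\end{equation}
The end arcs $\gamma([0,\lambda])$ and $\gamma([1-\lambda,1])$ lie within $d_l$-distance $s$ of $x$ and $y$, respectively.
So they do not contain $z$, which gives $t\in(\lambda,1-\lambda)$.
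They are at $d_l$-distance more than $3s$ from $c$, so $\xi_j$ vanishes on them.
They are also at $d_l$-distance more than $3s$ from each other.

We construct a competing curve $\tilde\gamma$ from $x$ to $y$.
For $k\in I_j$, let coordinate $k$ follow a constant speed geodesic of $E^{N_k}$ from $x_k$ to $y_k$ on $[0,1]$.
Since $I_j$ is regular, Lemma~\ref{lem:equator} shows that $|h_k|>5a$ at all times in $[\lambda,1-\lambda]$.

This change may affect the functions $\xi_i$ with $j<i\le J$ and $l_i>n_{j-1}$, so we change the blocks $I_i$ with these indices as well.
For such $i$ we have $s_i<1/l_i<s/2$ by~\eqref{eq:large}.
The projection of $\{\xi_i\ne0\}$ to $M_l$ has diameter at most $6s_i<3s$, so it misses the projection of one of the two end arcs.
For $k\in I_i$, let coordinate $k$ follow a constant speed geodesic from $x_k$ to $y_k$ during the time interval of that arc, and let it be constant for the rest of the time.

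Let $R$ be the union of $I_j$ and these blocks $I_i$.
The coordinates of $\tilde\gamma$ with indices outside $R$ are those of $\gamma$.
This includes all indices $k\le n_{j-1}$, so the two curves have the same projection to $M_l$.
It follows that $\sigma_k=0$ along $\tilde\gamma$ for $k\in I_j$, and that $\sigma_k\,dh_k^2$ vanishes on $\tilde\gamma'$ for every $k\in R$.

Since $\sigma_{n_{j-1}}=\sigma_n=0$, formula~\eqref{eq:metric} gives $g_n=A+B+C$, where
\begin{gather*}
 A=\sum_{k\in R}\rho_k^2e_{N_k},\qquad
 B=g_{n_{j-1}}+\sum_{k\notin R}\bigl(\rho_k^2e_{N_k}+\sigma_k\,dh_k^2\bigr),\\
 C=\sum_{k\in R}\sigma_k\,dh_k^2+\sum_k\sigma_k\rho_k^2\,\bar g_k,
\end{gather*}
and all sums are restricted to $n_{j-1}<k\le n$.
We compare the two curves term by term.

For $k\notin R$, the function $\sigma_k$ depends only on coordinates in the block of $k$ and coordinates with indices at most $n_{j-1}$.
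Hence $\En_B(\tilde\gamma)=\En_B(\gamma)$.

The unchanged coordinates contribute at most $23^2$ to $\En_{\bar g_n}(\tilde\gamma)$.
Each $k\in R$ contributes at most $\rho_k^2\pi^2/\lambda$.
So $\En_{\bar g_n}(\tilde\gamma)\le\Lambda$ by~\eqref{eq:radii}.
The only terms of $C$ that can be nonzero on $\tilde\gamma'$ are $\sigma_k\rho_k^2\bar g_k$ with $k>n_j$.
Using~\eqref{eq:radii} again, we obtain $\En_C(\tilde\gamma)\le\Lambda b_j^{-3}$, while $\En_C(\gamma)\ge0$.

Finally, the definition of $\tilde\gamma$, the bound~\eqref{eq:radii} and the Cauchy--Schwarz inequality give
\begin{align*}
 \En_A(\tilde\gamma)&\le b_j^{-2}\sum_{k\in I_j}d_E(x_k,y_k)^2+\Lambda b_j^{-3},\\
 \En_A(\gamma)&\ge b_j^{-2}\sum_{k\in I_j}\Bigl(\frac{d_E(x_k,z_k)^2}{t}+\frac{d_E(z_k,y_k)^2}{1-t}\Bigr).
\end{align*}
Combining these estimates with~\eqref{eq:energy}, we get
$$
 d_n(x,y)^2\le\En_{g_n}(\tilde\gamma)\le d(x,y)^2-b_j^{-2}\sum_{k\in I_j}\df_t(x_k,z_k,y_k)+2\Lambda b_j^{-3},
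$$
where the defects are taken with respect to $d_E$.
The right-hand side does not depend on $J$, and $d_n(x,y)\to d(x,y)$ as $J\to\infty$.
Therefore, by~\eqref{eq:large},
$$
 \sum_{k\in I_j}\df_t(x_k,z_k,y_k)\le2\Lambda/b_j<a .
$$
Each defect is nonnegative, so each is less than $a$.
Lemma~\ref{lem:equator} now gives $|h(z_k)|>5a$ for all $k\in I_j$.
\end{proof}

\begin{theorem}\label{thm:main}
The space $(X,d,\mm)$ is a bounded $\RCD(1,\infty)$ space with full support, and it is a $\DD$-limit of closed Riemannian manifolds with $\Ric\ge1$ and diameter less than $23$.
For every $x\in X$ there is a dense $G_\delta$ set $\Omega_x\subset X\setminus\{x\}$ with $\mm(\Omega_x)=1$ such that
$$
 d(x,z)+d(z,y)>d(x,y)\qquad\text{for all }y\in\Omega_x\text{ and }z\in X\setminus\{x,y\}.
$$
In particular, there is no midpoint and no geodesic between $x$ and any $y\in\Omega_x$.
\end{theorem}
\begin{proof}
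The first assertion is Lemma~\ref{lem:limit}.
Fix $x\in X$.
Let $\Omega_x$ be the set of all $y\in X$ such that, for every label, infinitely many blocks with this label are regular for $(x,y)$.
No block is regular for $(x,x)$, so $x\notin\Omega_x$.
By~\eqref{eq:concentration}, \eqref{eq:dimensions} and the Borel--Cantelli lemma, for $\mm$-almost every $y$ all but finitely many blocks are regular.
Thus $\mm(\Omega_x)=1$.

The coordinates are continuous on $X$, so the regularity of a given block is an open condition on $y$.
There are countably many labels, so $\Omega_x$ is a $G_\delta$ set.
It is dense because it has full measure and $\mm$ has full support.

Suppose that $y\in\Omega_x$, $z\in X\setminus\{x,y\}$ and $d(x,z)+d(z,y)=d(x,y)$.
Then $z$ is a $t$-point between $x$ and $y$ for some $t$, and the three points are distinct.
Choose $l$ such that their projections to $M_l$ are distinct.
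Then choose a label $(l,c,s)$ such that the pairwise $d_l$-distances between $x,y,z$ exceed $5s$ and $d_l(z,c)<s$.
Infinitely many blocks $I_j$ have this label and are regular for $(x,y)$, and all of them have the same value $a_j=a(s/23)$.
By Lemmas~\ref{lem:forced} and~\ref{lem:far},
$$
 d(z,X_{j-1})\ge\min\{s,\,a(s/23)/3\}>0
$$
for infinitely many $j$.
But $z$ belongs to the closure of the increasing union of the sets $X_j$, so $d(z,X_j)\to0$.
This contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{cor:wasserstein}
Let $x\in X$, and let $\mu$ be a probability measure on $X$ that is absolutely continuous with respect to $\mm$.
Then there is no $W_2$-midpoint, and hence no $W_2$-geodesic, between $\delta_x$ and $\mu$.
Moreover, for $y\in\Omega_x$, the measures $\delta_x$ and $\delta_y$ have no Wasserstein barycenter: the function $\eta\mapsto W_2(\delta_x,\eta)^2+W_2(\eta,\delta_y)^2$ does not attain its infimum.
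\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, $\df_{1/2}(x,z,y)>0$ for all $y\in\Omega_x$ and $z\in X$.
If $\eta$ were a midpoint between $\delta_x$ and $\mu$, then an optimal coupling $\Gamma$ of $\eta$ and $\mu$ would satisfy
$$
 \int\df_{1/2}(x,z,y)\,d\Gamma(z,y)=2W_2(\delta_x,\eta)^2+2W_2(\eta,\mu)^2-W_2(\delta_x,\mu)^2=0 .
$$
This is impossible, since $\mu(\Omega_x)=1$.

For $y\in\Omega_x$ and every probability measure $\eta$,
$$
 2W_2(\delta_x,\eta)^2+2W_2(\eta,\delta_y)^2=d(x,y)^2+\int\df_{1/2}(x,z,y)\,d\eta(z)>d(x,y)^2 .
$$
Since $X$ is a length space, $\inf_z\df_{1/2}(x,z,y)=0$.
So the infimum of the left-hand side is $d(x,y)^2$, and it is not attained.
\end{proof}

\end{document}
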